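# Deciding the forcing relation between periodic orbits of interval maps is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is NP-complete to decide whether one cyclic permutation forces another for continuous maps of the interval. Under the Exponential Time Hypothesis, exhaustive search is close to optimal. The same construction shows, without any hypothesis, that exponentially many linearly ordered invariants are needed to describe forcing up to a given period.

## 1. Introduction

Sharkovsky's Theorem reduces the coexistence of periods for interval maps to a comparison in a linear order. A single comparison also decides whether the order type of one unimodal orbit forces that of another. It is natural to look for an efficient criterion that works for arbitrary order types. We show that there is none, unless P = NP. Section 2 expresses satisfiability by means of linear orders, section 3 turns these orders into periodic orbits, and section 4 draws the consequences.

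Write $N_n=\{1,\dots,n\}$. A *cycle* of period $n$ is a cyclic permutation $\pi$ of $N_n$. A continuous interval map $f$ has an *orbit of type* $\pi$ if there are points $x_1<\dots<x_n$ with $f(x_i)=x_{\pi(i)}$.

**Definition 1.1.** The cycle $\pi$ *forces* the cycle $\theta$ if every continuous interval map with an orbit of type $\pi$ has an orbit of type $\theta$.

Throughout, $n$ is the period of $\pi$ and $m$ is the period of $\theta$. Cycles are given by their lists of values. A cycle of period $n$ has a *block structure* if $N_n$ splits into consecutive blocks of a common size, different from $1$ and $n$, which the cycle permutes.

**Theorem A.** *Deciding whether $\pi$ forces $\theta$ is NP-complete. It remains so when neither cycle has a block structure.*

Up to polynomial factors, exhaustive search decides forcing in $\min(2^{n+m},n^m)$ steps (see section 4). The Exponential Time Hypothesis (ETH) says that for some $\varepsilon>0$, satisfiability of 3-CNF formulas in $s$ variables cannot be decided in time $O(2^{\varepsilon s})$.

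**Theorem B.** *Assume ETH. Then forcing cannot be decided in time $2^{o(n+m)}$, nor in time $\varphi(m)\,n^{o(m/\log m)}$ for any function $\varphi$.*

An *invariant* is a map $I$ from cycles to a linearly ordered set such that $I(\pi)\ge I(\theta)$ whenever $\pi$ forces $\theta$. Examples are the entropy of a cycle and the set of periods it forces (see [ALM]), and its over-rotation interval [BM]. A family of invariants is *complete* for a set of cycles if, whenever $\pi$ and $\theta$ are in the set and $\pi$ does not force $\theta$, some member of the family has $I(\pi)<I(\theta)$.

**Theorem C.** *Let $r\ge1$. A complete family of invariants for the cycles of period at most $1536\,r$ has at least $2^r$ members.*

The forcing relation and the first algorithm for it are due to Baldwin [B]. Jungreis [J] gave a combinatorial test for certain cases, and a geometric version of it appears in [BCMM]. Bernhardt and Coven [BC] published an algorithm which they describe as polynomial-time. We have not seen the text of [BC] and do not quote its bound. By Theorem A, that bound cannot be polynomial in $n+m$ for unrestricted cycles unless P = NP. We know of no earlier hardness result for forcing on the interval. Our cycles have many turning points, and we make no claim about bounded modality.

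The closest results of this kind concern patterns in permutations. Pattern containment is NP-complete by Bose, Buss and Lubiw [BBL]. Guillemot and Marx [GM] find a pattern of length $m$ in a permutation of length $n$ in time $\varphi(m)\,n$, a bound which Theorem B excludes for forcing. They also prove hardness for partitioned and higher-dimensional versions (see also [BKM]), and section 2 is a variant of those reductions. Forcing differs from pattern containment in two ways. The points of $\theta$ move freely between those of $\pi$, and they must form a single orbit. Section 3 deals with both.

## 2. Transversals

Let $V$ be a finite set, partitioned into non-empty classes $V_1,\dots,V_p$. A *transversal* is a choice of $v_i\in V_i$ for each $i$. Let $<_1,\dots,<_d$ be linear orders on $V$, and let $\prec_1,\dots,\prec_d$ be linear orders on $N_p$. A transversal *matches* these orders if
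$$v_i<_l v_j\iff i\prec_l j$$
for all $i,j,l$.

A *constraint problem* consists of sets of variables $Z_1,\dots,Z_p$, called *scopes*, each with at most three elements, and of non-empty finite lists $V_i$ of maps $Z_i\to\mathbb Z$. We regard the lists as disjoint and call their union $V$. An empty scope is allowed, and its list has one element. A *solution* is a transversal whose members agree on their common variables.

**Proposition 2.1.** *From a constraint problem one can compute, in polynomial time, orders $<_1,\dots,<_{22}$ on $V$ and $\prec_1,\dots,\prec_{22}$ on $N_p$ whose matching transversals are exactly the solutions. The orders $\prec_l$ depend only on the scopes. If $Z_p$ is empty, then $V_p$ and $p$ come last in all the orders.*

*Proof.* For each variable $z$, list the indices $i$ with $z\in Z_i$ in increasing order. Join consecutive ones by a link labelled $z$. A transversal is a solution if and only if $v_i(z)=v_j(z)$ for every link $\{i,j\}$ with label $z$.

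Each index lies on at most $6$ links, so each link meets at most $10$ others. We can therefore divide the links greedily into $11$ families, some possibly empty, such that the links in each family are disjoint.

Fix a family. It divides $N_p$ into groups, namely its links and the remaining single indices. Arrange the groups according to their least elements, and arrange the corresponding subsets of $V$ in the same way. For a single index $i$, order $V_i$ arbitrarily. For a link $\{i,j\}$ with $i<j$ and label $z$, put $i\prec j$, and sort $V_i\cup V_j$ by the value at $z$. Among elements with equal values, put those of $V_i$ first.

A transversal matches this pair of orders if and only if $v_i(z)\le v_j(z)$ for every link in the family. Exchanging the roles of $i$ and $j$ in each link gives a second pair of orders, which expresses the opposite inequalities. The $22$ pairs together express all the required equalities. The last two assertions are clear from the construction. ∎ (Proposition 2.1)

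## 3. Cycles

For a permutation $\sigma$ of $N_b$, let $L_\sigma:[1,b]\to[1,b]$ be the extension of $\sigma$ which is affine on each *gap* $[j,j+1]$. We use one published fact about forcing ([B]; see also [ALM, Chapter 2]).

**Baldwin's criterion.** *The cycle $\pi$ forces $\theta$ if and only if $L_\pi$ has an orbit of type $\theta$.*

**Theorem 3.1.** *Let $V=V_1\cup\dots\cup V_p$ and orders $<_l$, $\prec_l$, $1\le l\le d$, be given, with $d\le29$. One can compute in polynomial time a cycle $\pi$ of period $192|V|$ and a cycle $\theta$ of period $64p$ such that $\pi$ forces $\theta$ if and only if there is a matching transversal.*

*The cycle $\pi$ depends only on the partition of $V$ and the orders $<_l$. The cycle $\theta$ depends only on the orders $\prec_l$.*

By repeating the last pair of orders we may assume $d=29$. Put $k=d+3=32$. We first explain how to assemble $k$ permutations into one cycle.

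Let $\sigma_1,\dots,\sigma_k$ be permutations of $N_b$ such that $\sigma_k\circ\dots\circ\sigma_1$ is cyclic. Cut $N_{kb}$ into $k$ consecutive blocks of $b$ integers. Label them from left to right by the words of $\{0,1\}^5$ in lexicographic order. The *successor* of a word is obtained by adding $1$ to its first letter and carrying to the right. In particular, the successor of $11111$ is $00000$.

Number the blocks along this cycle of words, starting from $11111$, and let $B_1,\dots,B_k$ be their convex hulls. Block numbers are read modulo $k$. Thus $B_1$ is the rightmost block and $B_2$ is the leftmost. The block $B_k$ has label $01111$ and is the rightmost block of the left half.

Define $[\sigma_1,\dots,\sigma_k]$ to be the permutation which sends the $i$-th integer of $B_l$ to the $\sigma_l(i)$-th integer of $B_{l+1}$. It is a cycle of period $kb$.

**Lemma 3.2.** *Let $g:[1,kb]\to[1,kb]$ be continuous, weakly monotone on each gap, and equal to $[\sigma_1,\dots,\sigma_k]$ on the integers. Then $g(B_l)\subset B_{l+1}$, and every periodic orbit of $g$ of period greater than $k$ lies in $B_1\cup\dots\cup B_k$.*

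*Proof.* For $0\le r\le5$, group the blocks according to the first $r$ letters of their labels. Let $\mathcal C_r$ be the collection of convex hulls of these groups. It consists of $2^r$ disjoint intervals. The successor map permutes the groups cyclically. Since $g$ is monotone on gaps, it maps each interval of $\mathcal C_r$ into the next. The case $r=5$ is the first assertion.

Let $O$ be a periodic orbit, and take the largest $r$ such that $O$ meets $\bigcup\mathcal C_r$. Then $O\subset\bigcup\mathcal C_r$. Suppose $r<5$. Each interval of $\mathcal C_r$ consists of two intervals of $\mathcal C_{r+1}$ and one gap between them, and $O$ lies in these gaps. Hence $g^{2^r}$ is monotone on the points of $O$ in a given interval of $\mathcal C_r$. It also permutes these points cyclically, so there are at most two of them. The period of $O$ is then at most $2^{r+1}\le k$. ∎ (Lemma 3.2)

The next lemma replaces the continuous freedom of an orbit by a finite choice.

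**Descent-Lemma 3.3.** *Let $D_1,\dots,D_q\subset[1,b]$ be disjoint closed intervals with integer endpoints. Let $\sigma$ reverse the integers of each $D_r$ and fix all other integers. If $x<x'$ and $L_\sigma(x)>L_\sigma(x')$, then for some $r$*

- $[L_\sigma(x'),L_\sigma(x)]\subset D_r$, *and*
- *there is $z\in D_r\cap(x,x')$ with $L_\sigma(x')<L_\sigma(z)<L_\sigma(x)$.*

*Proof.* If a gap $[j,j+1]$ lies in no $D_r$, then $\sigma(j)\le j<\sigma(j+1)$, so $L_\sigma$ increases on it. On $D_r$, the map $L_\sigma$ is the reflection of $D_r$ onto itself.

Take a non-integer $y$ strictly between $L_\sigma(x')$ and $L_\sigma(x)$. Let $z$ be the last point of $[x,x']$ with $L_\sigma(z)=y$. Then $z$ is not an integer, and $L_\sigma$ decreases on the gap containing $z$. So $z$ and $y$ lie in the same $D_r$.

Such values $y$ are dense in $[L_\sigma(x'),L_\sigma(x)]$. This interval therefore lies in $\bigcup D_r$, and by connectedness it lies in a single $D_r$. ∎ (Lemma 3.3)

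*Proof of Theorem 3.1.* Let $N=|V|$ and $b=6N$. Call $[2N+1,5N]$ the *core* of $[1,b]$, and call the $3N$ integers outside it the *margin*. The core contains the disjoint *slots*
$$S_r=[2N+3r-2,\;2N+3r],\qquad r=1,\dots,N.$$
Each slot consists of two gaps.

Choose an order $<_0$ on $V$ in which the classes $V_1,\dots,V_p$ follow one another, and let $\prec_0$ be the usual order on $N_p$. For $0\le l\le d$, write $S^l(v)=S_r$, where $r$ is the rank of $v$ for $<_l$. Write $r_l(i)$ for the rank of $i$ for $\prec_l$. Let $W_i$ be the convex hull of the slots $S^0(v)$ with $v\in V_i$. The intervals $W_1<\dots<W_p$ are disjoint.

The permutations $\sigma_1,\dots,\sigma_{k-1}$ of $N_b$ fix the margin pointwise. On the core they are defined as follows.

- $\sigma_1$ reverses the integers of each $W_i$.
- $\sigma_2$ reverses the integers of each slot.
- For $1\le l\le d$, $\sigma_{l+2}$ translates each $S^{l-1}(v)$ onto $S^l(v)$.

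The last permutation $\sigma_k$ sends the endpoints of $S_r$ to $2r-1$ and $2r$, and the midpoint of $S_r$ to $5N+r$. This is a bijection from the integers of the core onto the margin.

It remains to define $\sigma_k$ on the margin. Put $\alpha=\sigma_{k-1}\circ\dots\circ\sigma_1$, and let $a_1,\dots,a_{3N}$ be the integers of the core. The points $a_i'=\sigma_k(\alpha(a_i))$ exhaust the margin. Set $\sigma_k(a_i')=a_{i+1}$, with indices modulo $3N$. Then $\sigma_k\circ\alpha$ is the cyclic permutation
$$a_1\to a_1'\to a_2\to a_2'\to\cdots .$$

Next we define permutations $\tau_1,\dots,\tau_k$ of $N_{2p}$. Write $P_i=\{2i-1,2i\}$.

- $\tau_1$ and $\tau_2$ both exchange the two elements of every $P_i$.
- For $1\le l\le d$, $\tau_{l+2}$ translates each $P_{r_{l-1}(i)}$ onto $P_{r_l(i)}$.
- $\tau_k$ is determined by $\tau_k\circ\dots\circ\tau_1(j)=j+1 \pmod{2p}$.

Set
$$\pi=[\sigma_1,\dots,\sigma_k],\qquad \theta=[\tau_1,\dots,\tau_k].$$
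These cycles have the stated periods and the stated dependence on the data. They are computable in polynomial time. After identifying each block of $\pi$ with $[1,b]$ by a translation, the map $L_\pi:B_l\to B_{l+1}$ becomes $L_{\sigma_l}$.

**Claim 1.** *Suppose that for each $1\le l\le k$ there are points $x_{l,1}<\dots<x_{l,2p}$ in $[1,b]$, and that*
$$L_{\sigma_l}(x_{l,j})=x_{l+1,\tau_l(j)}\qquad(1\le l<k,\ 1\le j\le 2p).$$
*Then there is a matching transversal.*

*Proof of Claim 1.* The map $L_{\sigma_1}$ reverses the order of $x_{1,2i-1}$ and $x_{1,2i}$. By Lemma 3.3 there are an index $h(i)$ with
$$[x_{2,2i-1},x_{2,2i}]\subset W_{h(i)}$$
and a point $z_i\in W_{h(i)}\cap(x_{1,2i-1},x_{1,2i})$ whose image lies in $(x_{2,2i-1},x_{2,2i})$.

For $i<j$ we have $z_i<z_j$ and $L_{\sigma_1}(z_i)<L_{\sigma_1}(z_j)$. Since $L_{\sigma_1}$ decreases on each $W_r$, this gives $h(i)<h(j)$. The map $h$ sends $N_p$ into itself, so $h(i)=i$.

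The map $L_{\sigma_2}$ preserves $W_i$ and reverses the order of $x_{2,2i-1}$ and $x_{2,2i}$. By Lemma 3.3 again, $x_{3,2i-1}$ and $x_{3,2i}$ lie in a single slot inside $W_i$. This slot is $S^0(v_i)$ for some $v_i\in V_i$.

The following $d$ maps translate slots. By induction on $l$ we get
$$x_{l+3,j}\in S^l(v_i)\qquad\text{for } j\in P_{r_l(i)},\quad 0\le l\le d.$$
The points $x_{l+3,j}$ increase with $j$, and the slots $S^l(v_1),\dots,S^l(v_p)$ are disjoint. Hence $v_i<_l v_j$ if and only if $r_l(i)<r_l(j)$. The transversal $(v_i)$ matches. ∎ (Claim 1)

**Claim 2.** *If there is a matching transversal, then $L_\pi$ has an orbit of type $\theta$.*

*Proof of Claim 2.* Let $(v_i)$ be a matching transversal. We select $2p$ gaps in each block.

- In $B_{l+3}$, for $0\le l\le d$, select the gaps of the slots $S^l(v_i)$.
- In $B_2$, select the gaps of the slots $S^0(v_i)$.
- In $B_1$, select the reflections in $W_i$ of the gaps of $S^0(v_i)$.

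Call the gaps selected in $B_l$, from left to right, $G_{l,1},\dots,G_{l,2p}$. All of them lie in the core.

For $l<k$, the map $L_\pi$ sends $G_{l,j}$ isometrically onto $G_{l+1,\tau_l(j)}$. For $l=1,2$ this holds by construction, and for $l\ge3$ it holds because the transversal matches. The map $L_{\sigma_k}$ sends each gap of each slot across the whole core. Therefore
$$L_\pi(G_{l,j})\supset G_{l+1,\tau_l(j)}\qquad\text{for all } l,j.$$

Since $\theta$ is cyclic, these inclusions form one loop through all $m$ selected gaps. The composition of the affine inverse branches along the loop maps $G_{1,1}$ into itself, so it has a fixed point. This gives a periodic point of $L_\pi$ which follows the loop and has period at most $m$.

The integers have period $n>m$, so the orbit of this point avoids them. It therefore has exactly one point in the interior of each selected gap, and its type is $\theta$. ∎ (Claim 2)

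By Baldwin's criterion, Claim 2 gives one implication of the theorem. Conversely, suppose that $L_\pi$ has an orbit of type $\theta$. Its period is $2pk>k$. By Lemma 3.2 it lies in the blocks, with $2p$ points in each. The blocks of $\pi$ and of $\theta$ are numbered in the same way, so these points satisfy the hypothesis of Claim 1. ∎ (Theorem 3.1)

*Remark.* Cycles are often identified with their mirror images. Theorem 3.1 holds with that convention too. Indeed, the mirror image of $\theta$ moves its $32$ blocks by the inverse of the successor map. By Lemma 3.2, $L_\pi$ has no orbit of that type.

We now remove the block structure. For a cycle $\pi$ of period $n$, let $\pi^+$ be the cycle of period $n+1$ obtained by replacing the step $\pi^{-1}(n)\to n$ with
$$\pi^{-1}(n)\to n+1\to n.$$
The cycle $\pi^+$ has no block structure, because the block containing $n$ and $n+1$ would be invariant.

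**Proposition 3.4.** *In Theorem 3.1, suppose that $V_p$ has one element, and that $V_p$ and $p$ come last in all the orders. Then $\pi^+$ forces $\theta^+$ if and only if there is a matching transversal.*

*Proof.* The point $e=\pi^{-1}(n)$ is the midpoint of the slot $S_N$ of $B_k$. The map $L=L_{\pi^+}$ agrees with $L_\pi$ on $[1,n]\setminus(e-1,e+1)$. It exceeds $n$ only at points of $(e-1,e+1)$.

By hypothesis, $\tau_{k-1}\circ\dots\circ\tau_1$ fixes $2p-1$. Hence $\tau_k(2p-1)=2p$, and the index $u=\theta^{-1}(m)$ equals $m/2-1$.

Suppose there is a matching transversal. All the inclusions in the proof of Claim 2 hold for $L$, and $G_{k,2p-1}=[e-1,e]$. Moreover
$$L([e-1,e])\supset[n,n+1],\qquad L([n,n+1])=[\pi(n),n]\supset B_1 .$$
Insert the gap $[n,n+1]$ in the loop between $G_{k,2p-1}$ and $G_{1,2p}$. The argument of Claim 2 then gives an orbit of type $\theta^+$.

Conversely, let $x_1<\dots<x_{m+1}$ be an orbit of $L$ of type $\theta^+$. Lemma 3.2 applies to $g=\min(L,n)$ on $[1,n]$. Since $m+1$ exceeds $k$ and is not a multiple of $k$, the orbit is not an orbit of $g$. Thus $x_{m+1}>n$. It follows that
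$$x_m=L(x_{m+1})\le n,\qquad x_u\in(e-1,e+1)\subset B_k .$$
Consequently $g(x_i)=x_{\theta(i)}$ for all $i\le m$ with $i\ne u$, and so
$$x_{\theta^j(m)}=g^j(x_m),\qquad 0\le j<m. \tag{1}$$

We show that $x_m\in B_1$. The map $g$ exchanges $H_0=[1,n/2]$ and $H_1=[n/2+1,n]$. Since $x_1\le x_u$, we have $x_1\in H_0$. Then $x_m\ge g(x_1)$ gives $x_m\in H_1$. The cycle $\theta$ exchanges the two halves of $N_m$, so (1) yields $x_{m/2}\in H_0$.

Now $x_{m/2}>x_u$, and $B_k$ is the right end of $H_0$. Hence $x_{m/2}\in B_k$ and $g(x_{m/2})\in B_1$. As $g(x_{m/2})\le x_m\le n$, we get $x_m\in B_1$.

By (1), the points indexed by the $l$-th block of $\theta$ lie in $B_l$. On $B_1,\dots,B_{k-1}$ we have $g=L_\pi$. Claim 1 therefore provides a matching transversal. ∎ (Proposition 3.4)

## 4. Complexity

We begin with the upper bound, and assume $n\ge2$. An orbit $x_1<\dots<x_m$ of $L_\pi$ gives a non-decreasing map $h:N_m\to N_{n-1}$ with $x_i\in[h(i),h(i)+1]$. Once $h$ is fixed, the conditions
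$$h(i)\le x_i\le h(i)+1,\qquad L_\pi(x_i)=x_{\theta(i)},\qquad x_i<x_{i+1}$$
are linear. They can be tested in polynomial time by linear programming.

By Baldwin's criterion, $h$ is thus a certificate of forcing, and the problem is in NP. There are
$$\binom{n+m-2}{m}\le\min(2^{n+m},n^m)$$
possible certificates. Trying all of them is the exhaustive search mentioned in the introduction.

*Proof of Theorem A.* A 3-CNF formula with $p$ clauses is a constraint problem. The scope $Z_i$ is the set of variables of the $i$-th clause, and $V_i$ lists the at most $7$ assignments satisfying that clause. Proposition 2.1 and Theorem 3.1 produce, in polynomial time, cycles with
$$n\le1344\,p,\qquad m=64\,p \tag{2}$$
such that $\pi$ forces $\theta$ if and only if the formula is satisfiable.

For the second assertion, append a constraint with empty scope and use Proposition 3.4. ∎ (Theorem A)

*Proof of Theorem B.* By [IPZ], ETH implies that satisfiability of 3-CNF formulas with $p$ clauses cannot be decided in time $2^{o(p)}$. Together with (2), this gives the first bound.

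The second bound uses the following problem. We are given a graph $H$ with $p$ edges, and a graph $G$ whose vertices are partitioned into classes indexed by the vertices of $H$. We ask for one vertex in each class such that every edge of $H$ becomes an edge of $G$. Marx [M] proved that, under ETH, this cannot be decided in time $\psi(H)\,|G|^{o(p/\log p)}$ for any function $\psi$.

Number the vertices of $G$, and take the vertices of $H$ as variables. Each edge of $H$ gives a constraint, whose list consists of the edges of $G$ between the two corresponding classes. If a class or a list is empty, the answer is negative. Otherwise, Proposition 2.1 and Theorem 3.1 give an equivalent instance of forcing with $m=64p$ and $n\le192|G|^2$. An algorithm running in time $\varphi(m)\,n^{o(m/\log m)}$ would contradict Marx's theorem. ∎ (Theorem B)

*Proof of Theorem C.* We find the standard example of Dushnik and Miller [DM] in the forcing relation.

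**Claim.** *There are cycles $\pi_w$ and $\theta_w$, indexed by $w\in\{0,1\}^r$ and of period at most $1536\,r$, such that $\pi_w$ forces $\theta_u$ if and only if $u\ne w$.*

*Proof of the Claim.* Take variables $y_1,\dots,y_r$ and $s_1,\dots,s_{r-1}$ with values in $\{0,1\}$, and constants $s_0=0$ and $s_r=1$. For $1\le i\le r$, let the $i$-th constraint be
$$s_i\le s_{i-1}+|y_i-w_i| .$$
A vector $y$ extends to a solution if and only if $y\ne w$. Add constraints $r+1,\dots,2r$ with empty scopes. Then $p=2r$ and $|V|\le8r$.

Apply Proposition 2.1. The scopes do not depend on $w$, so neither do $\prec_1,\dots,\prec_{22}$.

We add one more pair of orders. For $<_{23}$, arrange the sets $V_i\cup V_{r+i}$ according to $i$. Within each of them, put first the elements of $V_i$ with $y_i=0$, then the single element of $V_{r+i}$, and then the elements with $y_i=1$. Given $u\in\{0,1\}^r$, define $\prec_{23}$ by arranging the pairs $\{i,r+i\}$ according to $i$, with $i\prec_{23}r+i$ exactly when $u_i=0$.

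The transversals matching all $23$ pairs of orders are the solutions with $y=u$. The set $V$ and its orders depend only on $w$, and the orders on $N_p$ depend only on $u$. Theorem 3.1 now gives $\pi_w$ and $\theta_u$. ∎ (Claim)

A complete family contains, for each $w$, an invariant $I_w$ with $I_w(\pi_w)<I_w(\theta_w)$. If $I_w=I_u=I$ for some $u\ne w$, then
$$I(\pi_w)<I(\theta_w)\le I(\pi_u)<I(\theta_u)\le I(\pi_w),$$
which is impossible. So the $2^r$ invariants $I_w$ are distinct. ∎ (Theorem C)
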